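\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\mathbf{Var}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\fix}{\mathrm{Fix}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dmu}{\,d\mu}
\newcommand{\poinc}[1]{{\rm c_p}(#1)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{Translations in variance estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the variance inequality of Barthe and Cordero-Erausquin for measures with invariances. It compares two translates of a weak solution of the resolvent equation, and needs no Bochner formula, elliptic regularity or essential self-adjointness. The extension to non-invariant functions follows in a few lines.
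\end{abstract}

\section{Introduction}

Convexity and symmetry are two classical sources of upper bounds on variances. Such bounds are often expressed through the Poincar\'e constant $\poinc{\nu}$ of a probability measure $\nu$ on a Euclidean space, the least $C\le+\infty$ such that
$$\var_\nu(g)\le C\int|\nabla g|^2\,d\nu$$
for all locally Lipschitz $g\in L^2(\nu)$. The effect of convexity is described by the Brascamp--Lieb inequality~\cite{BL}: for a probability measure $d\mu=e^{-\Phi}dx$ with $D^2\Phi>0$,
$$\var_\mu(f)\le\int(D^2\Phi)^{-1}\nabla f\cdot\nabla f\dmu .$$
Building on Klartag's work on unconditional convex bodies~\cite{K}, Barthe and Cordero-Erausquin showed that when $\mu$ and $f$ share enough symmetries, the spectral gaps of certain conditional measures of $\mu$ may be added to $D^2\Phi$, which then need not be positive~\cite[Theorem~3]{BC}. The purpose of this note is to simplify the proof of their theorem.

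The proof in~\cite{BC} follows H\"ormander's $L^2$ method~\cite{Ho}. Its analytic input is that $L=\Delta-\nabla\Phi\cdot\nabla$ maps the compactly supported $C^2$ functions onto a dense subspace of the centered functions of $L^2(\mu)$. This is quoted from~\cite{CFM}, and is usually proved by elliptic regularity and a cut-off argument. The approximate solutions of $Lu=f$ are then made invariant by Haar averaging, Bochner's formula brings in the Hessian of $u$, a trace inequality splits this Hessian into blocks, and a centering property of invariant gradients allows one to estimate each block. Later $L^2$ proofs of related inequalities keep the Hessian and Bochner's formula, see~\cite{BK,CLR}. Other methods, such as mass transport~\cite{CG} or the rotation trick of Brascamp and Lieb (see~\cite{CLR}), have produced variants for log-concave measures.

We shall also solve an equation, but only in the weak sense, and we never differentiate its solution twice. The observation is that if $u$ is invariant under an isometry $R$, then the difference of translates
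$$u(x+Rh)-u(x+h)$$
has the form $w(x)-w(Rx)$. Hence it is centered for every $R$-invariant probability measure, and a Poincar\'e inequality applies to it as it stands. Its energy can be read off the translated equation. This one step replaces the regularity theory, Bochner's formula, the trace inequality and the centering of gradients, while the invariance of $u$ comes from uniqueness. Besides the Poincar\'e inequalities that appear in the statement, we only use elementary facts on Hilbert spaces and weak first derivatives.

Each ingredient has a history. Differentiating the equation in order to estimate a variance is the approach of Helffer and Sj\"ostrand~\cite{HS}, and conditional spectral gaps were combined with it by Helffer~\cite{He}. The resolvent is used for Brascamp--Lieb inequalities in~\cite[Theorem~3.1]{ABJ}, together with semigroups acting on vector fields. Difference quotients with a cut-off are Nirenberg's device~\cite{N}. That $w-w\circ R$ has zero conditional means is noted in~\cite[Fact~9]{BC}, where it serves to treat non-invariant functions and eigenfunctions. Our contribution is to apply it to translates of an invariant function, and to see that the theorem needs nothing more.

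\bigskip

Section~\ref{sec:res} sets up the resolvent equation, and Section~\ref{sec:inv} contains the theorem and its proof. In Section~\ref{sec:gen} we deduce the version for arbitrary functions~\cite[Theorem~13]{BC}, with one hypothesis fewer.

\bigskip

Let us fix the notation. As in the statements of~\cite{BC} that we prove, $d\mu=e^{-\Phi}dx$ is a probability measure on $\R^n$ with $\Phi:\R^n\to\R$ of class $C^2$. The norm of $L^2(\mu)$ is $\|\cdot\|$, and $\var_\mu(f)=+\infty$ if $f\notin L^2(\mu)$. We write $\mathcal O_n(\mu)$ for the group of linear isometries preserving $\mu$, and $\fix(R)=\ker(R-\id)$. For a positive semi-definite matrix $H$ we set
\begin{equation}\label{inverse}
H^{-1}p\cdot p:=\sup_{\xi\in\R^n}\big(2\,p\cdot\xi-H\xi\cdot\xi\big)\in[0,+\infty],
\end{equation}
which is the usual value when $H>0$. Accordingly, $0/0=0$ and $s/0=+\infty$ for $s>0$.

\section{Generalities on the resolvent}\label{sec:res}

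Let $W_\loc$ be the space of functions in $L^2_\loc(\R^n)$ whose weak gradient is in $L^2_\loc$, and let $W_c$ consist of those with compact support. For $\eps>0$ and $v\in W_\loc$, consider the distribution
$$Av:=\eps v-\Delta v+\nabla\Phi\cdot\nabla v .$$
Multiplication by $e^{-\Phi}$ is a bijection of $W_c$. So for $g\in L^2_\loc$, the equation $Av=g$ means that
\begin{equation}\label{weak}
\int(\nabla v\cdot\nabla\varphi+\eps v\varphi)\dmu=\int g\varphi\dmu
\end{equation}
for all $\varphi\in W_c$. The following lemma is standard.

\begin{lemma}\label{lem:res}
Let $f\in L^2(\mu)$. For each $\eps>0$, the equation $Au=f$ has a solution $u\in W_\loc$ which is invariant under every $R\in\mathcal O_n(\mu)$ preserving $f$, and such that, as $\eps\to0$,
$$\eps\|\nabla u\|\to0\qquad\text{and}\qquad\eps u\to\int f\dmu\quad\text{weakly in }L^2(\mu).$$
\end{lemma}

\begin{proof}
The left side of~\eqref{weak} makes $\{v\in W_\loc;\ \|v\|+\|\nabla v\|<\infty\}$ a Hilbert space. Let $u$ be the element representing the linear form $\varphi\mapsto\int f\varphi\dmu$. Being unique, it has the required invariances. The choice $\varphi=\eps u$ gives $\eps\|\nabla u\|^2+\|\eps u\|^2\le\|f\|\,\|\eps u\|$, whence $\|\eps u\|\le\|f\|$ and $\eps\|\nabla u\|\le\sqrt\eps\,\|f\|$. Thus $\eps u$ is bounded in $L^2(\mu)$, and its weak limit points have zero gradient. They are therefore constant, and the choice $\varphi=1$ identifies the constant.
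\end{proof}

\section{Invariant functions and their translates}\label{sec:inv}

Given a subspace $E\neq\{0\}$, let $\mu_{x,E}$ be the probability measure on the slice $x+E$ with density proportional to $e^{-\Phi}$. By Fubini's theorem it is defined for almost every $x$, and $\mu=\int\mu_{x,E}\dmu(x)$. Its spectral gap $1/\poinc{\mu_{x,E}}$ is measurable in $x$, being the infimum of the Rayleigh quotients of a countable family of test functions.

When $E=\fix(R)^\perp$ for an isometry $R$, the relation $R^*=R^{-1}$ gives
\begin{equation}\label{range}
E=\{Rb-b\,;\ b\in\R^n\}.
\end{equation}

\begin{fact}\label{fact}
Let $R\in\mathcal O_n(\mu)$, $E=\fix(R)^\perp$ and $w\in W_c$. Then
$$\int\frac{(w-w\circ R)^2}{\poinc{\mu_{x,E}}}\dmu(x)\le\int|\nabla(w-w\circ R)|^2\dmu .$$
\end{fact}

\begin{proof}
By~\eqref{range}, $R$ maps each slice $x+E$ onto itself, so it preserves $\mu_{x,E}$. On almost every slice, $w-w\circ R$ is thus a compactly supported Sobolev function of mean zero. Apply the Poincar\'e inequality of the slice, which extends to such functions by mollification, and integrate in $x$.
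\end{proof}

Now fix $R_1,\ldots,R_m\in\mathcal O_n(\mu)$, discarding any that equal $\id$. Let $P_i$ be the orthogonal projection onto $E_i:=\fix(R_i)^\perp$, and put $\lambda_i(x):=1/\poinc{\mu_{x,E_i}}\ge0$. Here is the theorem of Barthe and Cordero-Erausquin. We allow $H\ge0$ in place of $H>0$, which costs nothing.

\begin{theorem}\label{main}
Let $c_1,\ldots,c_m>0$ satisfy $\sum_ic_iP_i=\id$, and suppose that almost everywhere
$$H:=D^2\Phi+\sum_{i=1}^mc_i\lambda_iP_i\ge0 .$$
If $f:\R^n\to\R$ is locally Lipschitz and $f\circ R_i=f$ for all $i$, then
\begin{equation}\label{var1}
\var_\mu(f)\le\int H^{-1}\nabla f\cdot\nabla f\dmu .
\end{equation}
In particular, if $D^2\Phi\ge\rho\,\id$ for some $\rho\in\R$ with $\lambda_i+\rho\ge0$ for all $i$, then
\begin{equation}\label{var2}
\var_\mu(f)\le\int\sum_{i=1}^mc_i\frac{|P_i\nabla f|^2}{\lambda_i+\rho}\dmu
\le\sup_{i,x}\frac1{\lambda_i(x)+\rho}\int|\nabla f|^2\dmu .
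\end{equation}
\end{theorem}

\begin{proof}
We may assume that $f$ is bounded: truncating $f$ at the levels $\pm k$ does not increase the right side of~\eqref{var1}, and the variance converges as $k\to\infty$. Fix $\eps>0$, take $u$ from Lemma~\ref{lem:res}, and let $\chi(x):=(1-\eps|x|)_+$.

Write $g_h:=g(\cdot+h)$. Translating the equation $Au=f$ gives
$$A(u_h)=f_h-(\nabla\Phi_h-\nabla\Phi)\cdot\nabla u_h .$$
Since $u,f\in W_\loc$, $\Phi\in C^2$ and $\nabla u_h\to\nabla u$ in $L^2_\loc$, we have the following expansions in $L^2_\loc$ as $h\to0$:
\begin{equation}\label{expand}
u_h=u+h\cdot\nabla u+o(|h|),\qquad A(u_h)=f+h\cdot(\nabla f-D^2\Phi\,\nabla u)+o(|h|).
\end{equation}
Let $a\in E_i$. By~\eqref{range} we can write $a=R_ib-b$. For $t>0$, set
$$v:=\frac{u_{tR_ib}-u_{tb}}t .$$
As $u$ and $\chi$ are $R_i$-invariant, $\chi v=w-w\circ R_i$ with $w=\chi\,u_{tR_ib}/t$. Fact~\ref{fact} and~\eqref{weak} yield
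\begin{align*}
\int\lambda_i\chi^2v^2\dmu\le\int|\nabla(\chi v)|^2\dmu
&=\int\big(\nabla v\cdot\nabla(\chi^2v)+|\nabla\chi|^2v^2\big)\dmu\\
&\le\int\big(\chi^2v\,Av+|\nabla\chi|^2v^2\big)\dmu .
\end{align*}
Let $t\to0$, using~\eqref{expand}, Fatou's lemma on the left, and then $|\nabla\chi|\le\eps$:
$$\int\lambda_i\chi^2(a\cdot\nabla u)^2\dmu
\le\int\chi^2\,(a\cdot\nabla u)\;a\cdot(\nabla f-D^2\Phi\,\nabla u)\dmu+\eps^2\|a\cdot\nabla u\|^2 .$$
Sum over $a$ in an orthonormal basis of $E_i$, and then over $i$ with the weights $c_i$. Because $\sum c_iP_i=\id$, the result is
\begin{equation}\label{key}
\int\chi^2H\nabla u\cdot\nabla u\dmu\le\int\chi^2\nabla f\cdot\nabla u\dmu+\eps^2\|\nabla u\|^2 ,
\end{equation}
all terms being finite. Since $2\nabla f\cdot\nabla u-H\nabla u\cdot\nabla u\le H^{-1}\nabla f\cdot\nabla f$ and $\chi\le1$, we deduce
\begin{equation}\label{last}
\int\chi^2\nabla f\cdot\nabla u\dmu\le\int H^{-1}\nabla f\cdot\nabla f\dmu+\eps^2\|\nabla u\|^2 .
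\end{equation}
Testing $Au=f$ against $\chi^2f$ shows that the left side equals
$$\int\chi^2f\,(f-\eps u)\dmu-2\int\chi f\,\nabla\chi\cdot\nabla u\dmu .$$
As $\eps\to0$ we have $\chi^2f\to f$ in $L^2(\mu)$, so by Lemma~\ref{lem:res} the first term tends to $\var_\mu(f)$. The second is at most $2\eps\|\nabla u\|\,\|f\|$ in absolute value, and $\eps\|\nabla u\|\to0$. This proves~\eqref{var1}.

The particular case is obtained as in~\cite{BC}. There $H\ge\sum c_i(\lambda_i+\rho)P_i\ge0$, so for all $p,\xi\in\R^n$,
\begin{equation}\label{cs}
2\,p\cdot\xi-H\xi\cdot\xi\le\sum_ic_i\big(2P_ip\cdot P_i\xi-(\lambda_i+\rho)|P_i\xi|^2\big)\le\sum_ic_i\frac{|P_ip|^2}{\lambda_i+\rho},
\end{equation}
and~\eqref{var2} follows from~\eqref{inverse} and $\sum c_i|P_ip|^2=|p|^2$.
\end{proof}

\section{Functions without invariances}\label{sec:gen}

To reach arbitrary functions we average over the group, like Barthe and Cordero-Erausquin, who credit this idea in part to Fleury. Their assumptions on the group are the following.

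\begin{setting}\label{setting}
The isometries $R_1,\ldots,R_m$ are distinct, $G$ is the closed group they generate, and $\gamma$ is its Haar probability measure. Each $R_i$ carries a weight $d_i>0$. Conjugation by any element of $G$ permutes the $R_i$ and preserves their weights, and every continuous $\psi:G\to\R$ satisfies
$$\var_\gamma(\psi)\le\sum_{i=1}^md_i\int_G\big(\psi(gR_i)-\psi(g)\big)^2\,d\gamma(g).$$
\end{setting}

In~\cite{BC} the coefficients $c_i$ are also required to be preserved by conjugation, in order to make $H^{-1}$ an invariant field of quadratic forms. We can skip this step, since $\nabla f$ enters~\eqref{key} only through its pairing with $\chi^2\nabla u$.

\begin{theorem}\label{general}
Let $c_i$ and $H\ge0$ be as in Theorem~\ref{main}. In Setting~\ref{setting}, every locally Lipschitz $f:\R^n\to\R$ satisfies
$$\var_\mu(f)\le\int\Big(H^{-1}\nabla f\cdot\nabla f+4\sum_{i=1}^md_i\frac{|P_i\nabla f|^2}{\lambda_i}\Big)\dmu .$$
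In particular, if $D^2\Phi\ge\rho\,\id$ for some $\rho\le0$ with $\lambda_i+\rho\ge0$ for all $i$, then
\begin{equation}\label{var3}
\var_\mu(f)\le\int\sum_{i=1}^m(c_i+4d_i)\frac{|P_i\nabla f|^2}{\lambda_i+\rho}\dmu .
\end{equation}
\end{theorem}

\begin{proof}
Again we may take $f$ bounded. Its orthogonal projection onto the $G$-invariant functions is the locally Lipschitz function $F=\int_Gf\circ g\,d\gamma(g)$, so $\var_\mu(f)=\var_\mu(F)+\|f-F\|^2$.

Run the previous proof for $F$, with $Au=F$. Since $\chi$, $u$ and $\mu$ are $G$-invariant,
$$\int\chi^2\nabla F\cdot\nabla u\dmu=\int\chi^2\nabla f\cdot\nabla u\dmu .$$
Hence~\eqref{key} holds as written, with $f$, and so does~\eqref{last}, whose left side now tends to $\var_\mu(F)$. Thus $\var_\mu(F)\le\int H^{-1}\nabla f\cdot\nabla f\dmu$.

Next, apply the inequality of Setting~\ref{setting} to $\psi(g)=f(gx)$ and integrate in $x$:
\begin{equation}\label{rest}
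\begin{split}
\|f-F\|^2&\le\int_G\sum_id_i\|f\circ(gR_ig^{-1})-f\|^2\,d\gamma(g)\\
&=\sum_id_i\|f\circ R_i-f\|^2\le4\sum_id_i\int\frac{|P_i\nabla f|^2}{\lambda_i}\dmu .
\end{split}
\end{equation}
For the last step, note that $f$ and $f\circ R_i$ have the same law under $\mu_{x,E_i}$. Therefore $\int(f\circ R_i-f)^2d\mu_{x,E_i}\le4\var_{\mu_{x,E_i}}(f)$, and the Poincar\'e inequality of the slice applies. Adding the two estimates gives the first claim. The second follows from~\eqref{cs} and $\lambda_i\ge\lambda_i+\rho$.
\end{proof}

\begin{remark}
If conjugation does preserve the $c_i$, then $c_i+4d_i$ can be replaced by $\max(c_i,4d_i)$ in~\eqref{var3}, by an orthogonality argument like the one used for sign changes in~\cite{BK}. Let $Q(f)$ be the right side of~\eqref{var3} with these smaller coefficients. When $gR_ig^{-1}=R_j$ we have $gE_i=E_j$ and $\lambda_j\circ g=\lambda_i$, so the quadratic form $Q$ is $G$-invariant. Hence, for bounded $f$,
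$$Q(f)=\int_GQ(f\circ g)\,d\gamma(g)=Q(F)+\int_GQ(f\circ g-F)\,d\gamma(g)=Q(F)+Q(f-F).$$
Now $\var_\mu(F)\le Q(F)$ by~\eqref{var2}, and $\|f-F\|^2\le Q(f-F)$ by~\eqref{rest} applied to $f-F$. For the coordinate reflections and for the reflections of a regular simplex one may take $4d_i=c_i$, see~\cite[Section~5]{BC}. In these cases, for $\rho\le0$, inequality~\eqref{var2} holds for all locally Lipschitz functions, without the factor $2$ given by~\eqref{var3}.
\end{remark}

\end{document}
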